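\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\d{{\partial}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\bv{{\mathbf v}}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Eshelby's conjecture and spheroids]{On Eshelby's conjecture for
inclusions strained like a ball or a spheroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an inclusion in a three-dimensional isotropic elastic solid,
subject to a single axisymmetric eigenstress. We prove that if its
displacement gradient is that of a coaxial spheroid, then it is a
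homothetic copy of this spheroid. No boundary regularity or smallness is
assumed, and the elastic moduli are arbitrary. The result is the case of
equality in a sharp pointwise bound for the axial strain.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When a region of a solid changes its natural shape, for instance in a
phase transformation, the surrounding material resists and both are
strained. For a bounded region $\Omega$ of an infinite isotropic medium,
the displacement $\bv$ solves
\begin{equation}\label{eq:lame}
\mu\Delta\bv+(\lambda+\mu)\nabla\DIV\bv=\DIV(\sigma\chi)
\quad\text{in }\R^3,\qquad \bv(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
Here $\chi$ is the characteristic function of $\Omega$, the Lam\'e
constants satisfy $\mu>0$ and $3\lambda+2\mu>0$, and the constant
symmetric matrix $\sigma$ is the eigenstress. Eshelby \cite{E57} found
that $\nabla\bv$ is constant in $\Omega$ if $\Omega$ is an ellipsoid, and
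conjectured in \cite{E61} that no other shape has this property. If
uniformity is required for all $\sigma$, this was proved by Kang and
Milton \cite{KM} and by Liu \cite{Liu}. The \emph{strong} conjecture
requires it for one $\sigma\neq0$ only. It holds when the eigenvalues of
$\sigma$ are all equal or all distinct (see \cite{ACKLMZ,Mor}), so one is
left with
\begin{equation}\label{eq:sigma}
\sigma=\operatorname{diag}(\sigma_1,\sigma_1,\sigma_3),\qquad
\sigma_1\neq\sigma_3 .
\end{equation}
The problem then depends on the single parameter
\[
c=\frac{2\mu}{\lambda+\mu}\,\frac{\sigma_1}{\sigma_3-\sigma_1}.
\]

A basic case of the conjecture is the following matching problem: can a
non-ellipsoidal inclusion carry the same uniform field as an ellipsoid?
Yuan, Huang and Wang \cite{YHW} excluded this under constraints tying the
moduli to $\sigma$. The subsequent work of Qian, Song, Zhang--Cui and Ma
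is quoted here from the account in \cite[\S1.1]{Mor}. Qian solved the
matching problem for $c\le-2$ and $c\ge1$, and Song proved the strong
conjecture in these ranges. Mortazavi \cite{Mor} proved it for
$-2<c\le0$, provided $\curl\bv=0$ in $\Omega$. There remains the range
$0<c<1$, that is, $\sigma_3/\sigma_1>3-4\nu$, where $\nu$ is Poisson's
ratio. In this range, Zhang and Cui have rigidity for small perturbations
of coaxial spheroids and of generic ellipsoids. For general shapes the
matching problem appears to be open there, even when the ellipsoid is a
ball.

We solve the matching problem for the ball and for every coaxial
spheroid, for all values of $c$ (Theorem~\ref{thm:main}). In fact, much
less than the whole gradient needs to be matched. Among all inclusions
with zero rotation and a given uniform dilatation, the spheroid
extremizes the axial strain at every point of the equatorial plane, and
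equality at a single point characterizes it (Theorem~\ref{thm:ineq}).
This class contains non-ellipsoidal domains \cite{Liu}. We do not prove
the full strong conjecture. In particular, the matching problem for
triaxial or tilted ellipsoids remains open when $0<c<1$.

Section~\ref{sec:pot} expresses $\bv$ through two potentials and
computes what we need for spheroids. In Section~\ref{sec:dil} we study
inclusions with uniform dilatation. The main new ingredient, a gradient
estimate which is an equality for spheroids, is proved in
Section~\ref{sec:grad}. The two theorems are deduced from it in
Section~\ref{sec:comp}.

\section{Some properties of the potentials}\label{sec:pot}

By an \emph{inclusion} we mean a non-empty bounded open set
$\Omega\subset\R^3$ which contains every open ball that it contains up to
a null set. The last condition is only a normalization: adding all such
balls to an open set changes neither $\bv$ nor the constancy of
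$\nabla\bv$, and preserves connectedness. We write
$x=(x',z)\in\R^2\times\R$, $e_3=(0,0,1)$, and
\[
N=-\frac1{4\pi|x|}\ast\chi,\qquad H=-\frac{|x|}{8\pi}\ast\chi,
\]
so that $\Delta N=\chi$ and $\Delta H=N$. By the Calder\'on--Zygmund
theorem, $N\in W^{2,p}_{\rm loc}$ for all $p<\infty$. Both potentials are
smooth in $\Omega$.

\begin{lemma}\label{lem:kelvin}
Let $\sigma$ be given by \eqref{eq:sigma}, and
$\alpha=\frac{\lambda+\mu}{\lambda+2\mu}\in(0,1)$. In $\Omega$,
\begin{align*}
\mu\DIV\bv&=(1-\alpha)\bigl(\sigma_1+(\sigma_3-\sigma_1)\d_z^2N\bigr),\\
\mu\curl\bv&=(\sigma_3-\sigma_1)\,\nabla\d_zN\times e_3,\\
\mu\,\d_z\bv_3&=(\sigma_3-\alpha\sigma_1)\d_z^2N
-\alpha(\sigma_3-\sigma_1)\d_z^4H .
\end{align*}
\end{lemma}

\begin{proof}
Substitution in \eqref{eq:lame} shows that its unique solution is given
by $\mu\bv=\sigma\nabla N-\alpha\nabla(\sigma:\nabla^2H)$, that is,
\[
\mu\bv=(\sigma_3-\sigma_1)\d_zN\,e_3
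+\nabla\bigl((1-\alpha)\sigma_1N-\alpha(\sigma_3-\sigma_1)\d_z^2H\bigr).
\]
It remains to differentiate.
\end{proof}

If $\Omega$ is connected, with $\DIV\bv$ constant and $\curl\bv=0$ in
$\Omega$, we thus have, after a vertical translation,
\begin{equation}\label{eq:hyp}
\d_zN=kz\quad\text{in }\Omega
\end{equation}
for some constant $k$. Whenever \eqref{eq:hyp} holds, we set
\begin{equation}\label{eq:U}
U=kz-\d_zN,\qquad u=\frac Uz\quad(z>0).
\end{equation}
The function $U$ is continuous, vanishes in $\Omega$, and solves
$\Delta U=-\d_z\chi$. In particular it is harmonic in $\{U\neq0\}$.

Consider now the spheroid $E_A=\{|x'|^2/A+z^2<1\}$, $A>0$. Let $\ell=0$
in $E_A$, and define $\ell(x)\ge0$ outside $E_A$ by
\begin{equation}\label{eq:confocal}
\frac{|x'|^2}{A+\ell}+\frac{z^2}{1+\ell}=1 .
\end{equation}
The classical formula for the attraction of an ellipsoid
\cite[Chap.~VII]{Kellogg} states that $E_A$ satisfies \eqref{eq:hyp},
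with
\begin{equation}\label{eq:uE}
k=\frac A2\int_0^\infty\frac{dt}{(A+t)(1+t)^{3/2}},\qquad
u=\frac A2\int_0^\ell\frac{dt}{(A+t)(1+t)^{3/2}} .
\end{equation}
The map $A\mapsto k$ is an increasing bijection from $(0,\infty)$ onto
$(0,1)$. Given $k$, hence $A$, we regard the second formula in
\eqref{eq:uE} as a change of variables between $\ell\in[0,\infty)$ and
$u\in[0,k)$. We define two smooth functions on $[0,k)$ by
\[
\beta(u)=\frac A{(A+\ell)\sqrt{1+\ell}},\qquad
\Psi'(u)=\frac\ell{1+\ell},\quad\Psi(0)=0 .
\]
Note that $\beta(0)=1$, $\Psi'(0)=0$, and that $\Psi$ extends
continuously to $[0,k]$.

\begin{lemma}\label{lem:spheroid}
We have
\begin{equation}\label{eq:ode}
\beta'=-1-2\,\frac{1+\ell}{A+\ell},\qquad
\beta\beta''=(\beta'+1)(\beta'+3),\qquad
\beta\Psi''=2(1-\Psi')>0 .
\end{equation}
Moreover, the function $u$ associated with $E_A$ satisfies
$z|\nabla u|^2=\beta(u)\d_zu$ in $\{z>0\}\setminus\overline{E_A}$.
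\end{lemma}

\begin{proof}
By \eqref{eq:uE}, $\beta\frac d{du}=2(1+\ell)\frac d{d\ell}$. This gives
the first and third identities. With $q=\frac{1+\ell}{A+\ell}$, it also
gives $\beta\beta''=-4q(1-q)$, which is the second one. Finally,
differentiating \eqref{eq:confocal} yields
$z|\nabla\ell|^2=2(1+\ell)\d_z\ell$, and the last claim follows.
\end{proof}

\section{Inclusions with uniform dilatation}\label{sec:dil}

In this section $\Omega$ is an inclusion, not necessarily connected,
which satisfies \eqref{eq:hyp}. We denote $D=\{U>0\}$.

\subsection{Monotonicity and symmetry}

The monotonicity and the symmetry below are due to Ma for Lipschitz
domains, and to Mortazavi in general. We recall the argument of
\cite[Lemmas~3.1 and~3.2]{Mor}.

\begin{lemma}\label{lem:sym}
We have $0<k<1$. The function $U$ is odd and non-decreasing in $z$, and
$0\le U<kz$ for $z>0$. The set $\Omega$ is symmetric with respect to the
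plane $\{z=0\}$, and meets this plane.
\end{lemma}

\begin{proof}
By Plancherel's formula,
\[
k|\Omega|=\int\chi\,\d_z^2N\,dx
=\frac1{(2\pi)^3}\int\frac{\xi_3^2}{|\xi|^2}|\widehat\chi(\xi)|^2d\xi
\in(0,|\Omega|).
\]
Write $g_\pm=\max(\pm g,0)$. For $t>0$, the function
$f_t=(U(\cdot+te_3)-U)_-$ has compact support, since $k>0$. Using it as a
test function and recalling that $U=0$ in $\Omega$, we get
\begin{align*}
\int|\nabla f_t|^2dx&=\int\bigl(\chi(\cdot+te_3)-\chi\bigr)\d_zf_t\,dx\\
&=\int_\Omega\bigl(\d_zU_+(x-te_3)-\d_zU_-(x+te_3)\bigr)dx .
\end{align*}
The integral of the right hand side over $t\in(0,T)$ equals
\[
-\int_\Omega\bigl(U_+(x-Te_3)+U_-(x+Te_3)\bigr)dx\le0.
\]
Hence $f_t=0$ for almost all $t$, and $U$ is non-decreasing in $z$.

The function $kz^2/2-N$ is therefore convex on vertical lines, and
minimal at points of $\Omega$. Thus $N^*\le N$ in $\Omega$, where
$N^*(x',z)=N(x',-z)$, and
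\[
\int|\nabla(N-N^*)|^2dx=2\int_\Omega(N^*-N)\,dx\le0 .
\]
So $N$ is even, $U$ is odd, and $\Omega$ is symmetric. Let $Z$ be the
convex hull of a ball contained in $\Omega$ and of its mirror image. By
monotonicity $U=0$ in $Z$, so $\d_z\chi=0$ in $Z$, and $Z\subset\Omega$.
Hence $\Omega$ meets $\{z=0\}$.

Finally, $D\subset\{z>0\}$. The function $\d_zN$ is harmonic in $D$,
equals $kz\ge0$ on $\d D$, and vanishes at infinity, so it is
non-negative in $D$. If it vanished at a point of $D$, we would have
$U=kz$ on a component of $D$. This component would be the whole
half-space, which is impossible since $U=0$ in $\Omega$.
\end{proof}

\subsection{A first gradient bound}

If $\d\Omega$ is smooth, with outer normal $n$, the exterior trace of
$\nabla U$ is $n_3n$, and so $|\nabla U-\frac12e_3|=\frac12$ on
$\d\Omega$. The next lemma replaces this boundary condition for rough
sets. Its proof is a blow-up argument of a kind familiar from free
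boundary problems (see e.g.\ \cite{AC}).

\begin{lemma}\label{lem:first}
We have $|\nabla U-\frac12e_3|\le\frac12$ in $D$. In particular, $U$ is
$1$-Lipschitz.
\end{lemma}

\begin{proof}
\noindent\emph{Step 1 (Lipschitz continuity):} Let $x\in D$, let $y$ be a
nearest zero of $U$, and $r=|x-y|$. As $U$ is positive and harmonic in
$B_r(x)$, we have $|\nabla U(x)|\le3U(x)/r$. If $z\le3r$, then
$U(x)\le3r$ by Lemma~\ref{lem:sym}. Otherwise $B_{2r}(y)\subset\{z>0\}$.
In this ball, $U$ differs from a harmonic function by the $z$-derivative
of the Newtonian potential of $\Omega\cap B_{2r}(y)$, which is $O(r)$.
Since $U(y)=0$, the mean of $U$ over $B_{2r}(y)$ is $O(r)$. As $U\ge0$
there, the same holds for its mean $U(x)$ over $B_r(x)$. Thus $\nabla U$
is bounded in $D$. By oddness, and since $\nabla U=0$ a.e.\ on $\{U=0\}$,
the function $U$ is Lipschitz.

\smallbreak
\noindent\emph{Step 2 (blow-up):} Suppose that
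$L=\sup_D|\nabla U-\frac12e_3|>\frac12$. Take a maximizing sequence
$x_j$, with $y_j$ and $r_j$ as above, and set
\[
U_j(x)=r_j^{-1}U(y_j+r_jx),\qquad\chi_j(x)=\chi(y_j+r_jx).
\]
Along a subsequence, $U_j\to W$ locally uniformly,
$\chi_j\rightharpoonup\gamma$ weakly-$*$, $(x_j-y_j)/r_j\to n$, and
$y_j\cdot e_3/r_j\to h\in[0,\infty]$. Then $W$ is Lipschitz, $W(0)=0$,
\[
\Delta W=-\d_z\gamma,\qquad0\le\gamma\le1,\qquad
\gamma=0\ \text{ in }\{W\neq0\}.
\]
In $B_1(n)$, $W$ is harmonic and non-negative, and
$|\nabla W-\frac12e_3|$ attains its maximum $L$ at the center. So
$\nabla W$ is constant in this ball, and necessarily $W=a\,n\cdot x$
there, with $a\ge0$. The inequality $L>\frac12$ means that
\begin{equation}\label{eq:a}
a>(n_3)_+ .
\end{equation}
Since $W$ is harmonic where it is positive, unique continuation gives
$W=a\,n\cdot x$ and $\gamma=0$ in the whole half-space $\{n\cdot x>0\}$.

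If $h<\infty$, Lemma~\ref{lem:sym} yields $W\le k(z+h)_+$. Taking $x=tn$
with $t\to+\infty$ contradicts \eqref{eq:a}.

If $h=\infty$, then $W\ge0$ in $\R^3$. We average $W$ and $\gamma$ over
the planes $\{n\cdot x=t\}$ against $R^{-2}\theta(\cdot/R)$, where
$\theta\in C_c^\infty(n^\perp)$ is a probability density. As
$|W|\le C|n\cdot x|$, the tangential derivatives in the equation
contribute $O(1/R)$, locally uniformly in $t$. Along a sequence
$R\to\infty$, we obtain a Lipschitz function $\overline W(t)\ge0$ and a
function $\overline\gamma(t)\in[0,1]$ such that
$\overline W''=-n_3\overline\gamma'$, with $\overline W=at$ and
$\overline\gamma=0$ for $t>0$. Hence
$\overline W'=a-n_3\overline\gamma>0$ a.e.\ on $\R$, by \eqref{eq:a}.
This gives $\overline W(-1)<0$, again a contradiction.
\end{proof}

\section{A sharp gradient estimate}\label{sec:grad}

Where $U$ is harmonic, the quotient $u=U/z$ solves
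\begin{equation}\label{eq:u}
\DIV(z^2\nabla u)=0 .
\end{equation}
This is Laplace's equation for axisymmetric functions on $\R^5$, a fact
used in \cite{Mor} to prove an integral inequality. We shall instead
derive a pointwise estimate. As in the work of Modica \cite{Modica} and
of Caffarelli, Garofalo and Segala \cite{CGS} on entire solutions, the
proof combines a differential inequality with a compactness argument.

\subsection{A pointwise computation}

In this subsection, $U$ is any harmonic function on an open subset of
$\{z>0\}$, and $B$ is a smooth positive function on an interval
containing the values of $u=U/z$. We set
\[
V=z\nabla u-\tfrac12B(u)e_3=\nabla U-\bigl(u+\tfrac12B(u)\bigr)e_3,
\qquad F[U]=|V|-\tfrac12B(u).
\]
Observe that $F[U]$ has the same sign as $z|\nabla u|^2-B(u)\d_zu$. Where
$V\neq0$, we denote
\[
\omega=\frac V{|V|},\qquad s=\omega_3,\qquad
\Pi=I-\omega\otimes\omega,\qquad M=z\,\Pi(\nabla V)\Pi,
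\]
with the convention $(\nabla V)_{ij}=\d_jV_i$.

\begin{lemma}\label{lem:point}
Consider a point where $F[U]=\eps\ge0$ and $\nabla F[U]=0$. Put
$d=B(u)/2$, $b=B'(u)/2$ and $\rho=d+\eps$. At this point,
\begin{align}
z\,\Pi(\nabla V)\omega&=\bigl(bd-(1+b)\rho\bigr)\Pi e_3,\label{eq:col}\\
\tr M&=-(1+b)(d+\rho s)-b(\rho+ds),\label{eq:trace}\\
z^2\Delta F[U]&=Q(u,s,\eps)
+\frac1\rho\Bigl|M-\frac{\tr M}2\,\Pi\Bigr|^2 .\label{eq:lap}
\end{align}
Here $Q$ is a smooth function, depending only on $B$, such that
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(u,s,0)&=\frac B4(1+s)^2\bigl((B'+1)(B'+3)-BB''\bigr),\\
Q(u,-1,\eps)&=2\eps+\frac{\eps^2}{2\rho}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $g=z\nabla u=\rho\omega+de_3$ and $\kappa=b+(1+b)s$. Then
\[
g_3=d+\rho s,\quad g\cdot\omega=\rho+ds,\quad\Pi g=d\,\Pi e_3,\quad
z\nabla V=z\nabla^2U-(1+b)\,e_3\otimes g .
\]
The condition $\nabla F[U]=0$ reads $z(\nabla^2U)\omega=\kappa g$, whence
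\[
z(\nabla V)\omega=\kappa g-(1+b)(g\cdot\omega)e_3 .
\]
Applying $\Pi$ gives \eqref{eq:col}. Since $z\tr\nabla V=-(1+b)g_3$ and
$z\,\omega\cdot(\nabla V)\omega=b\,g\cdot\omega$, we also get
\eqref{eq:trace}.

Next, $\Delta|V|=\omega\cdot\Delta V+|\Pi\nabla V|^2/\rho$, and
$z^2\Delta u=-2g_3$ by \eqref{eq:u}. Therefore
\[
z^2\Delta F[U]=\frac{|z\,\Pi(\nabla V)\omega|^2+|M|^2}\rho
+2\kappa g_3-\frac{B''}2(1+s)|g|^2 .
\]
As $M$ acts on the plane $\omega^\perp$, this is \eqref{eq:lap}, with
\begin{align*}
Q={}&\frac{1-s^2}\rho\bigl(bd-(1+b)\rho\bigr)^2
+\frac1{2\rho}\bigl((1+b)(d+\rho s)+b(\rho+ds)\bigr)^2\\
&+2\bigl(b+(1+b)s\bigr)(d+\rho s)
-\frac{B''}2(1+s)(d^2+\rho^2+2d\rho s).
\end{align*}
For $\rho=d$ it equals
$d(1+s)^2\bigl(1+2b+\frac12(1+2b)^2-dB''\bigr)$, which is the first
formula in \eqref{eq:Q}. For $s=-1$ only the second and third terms
remain, and they give the second formula.
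\end{proof}

\subsection{The maximum principle}

We return to the function $U$ of \eqref{eq:U}.

\begin{proposition}\label{prop:grad}
Let $\Omega$ be an inclusion satisfying \eqref{eq:hyp}, and let $\beta$
be associated with the spheroid which has the same constant $k$. Then
\begin{equation}\label{eq:grad}
z|\nabla u|^2\le\beta(u)\,\d_zu\quad\text{in }D .
\end{equation}
\end{proposition}

\begin{proof}
\noindent\emph{Step 1 (a strict barrier):} Fix $t_0\in(0,1)$. For
$\delta>0$, let $B$ solve
\[
BB''=(B'+1)(B'+3)-\delta,\qquad B(0)=1,\quad B'(0)=\beta'(0).
\]
By \eqref{eq:ode} and continuous dependence, $B$ is smooth and positive
on $[0,t_0k]$ for small $\delta$, and tends to $\beta$ there as
$\delta\to0$. Fix such a $\delta$. Since $\d_s\d_\eps Q$ is bounded on
$[0,t_0k]\times[-1,1]\times[0,1]$, we infer from \eqref{eq:Q} that on
this set
\[
Q(u,s,\eps)\ge c_0(1+s)^2+2\eps-C_0\,\eps(1+s),
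\]
with constants $c_0,C_0>0$. Hence there is $\eps_0>0$ such that $Q>0$
whenever $0<\eps<\eps_0$. In view of \eqref{eq:lap}, if $W$ is harmonic
and $0\le W/z\le t_0k$, then $F[W]$ has no local maximum with value in
$(0,\eps_0)$.

\smallbreak
\noindent\emph{Step 2 (continuity):} For $0\le t\le t_0$, let
\[
m(t)=\sup_D\,(F[tU])_+ .
\]
As $u$ and $\nabla U$ are bounded, $m$ is continuous, and $m(0)=0$. By
Lemma~\ref{lem:first} and convexity, $|t\nabla U-\frac12e_3|\le\frac12$.
Since $B(0)=1$, it follows that
\begin{equation}\label{eq:bdry}
F[tU]\le C\,tu\quad\text{in }D .
\end{equation}
Suppose that $m(t_0)>0$. Then $m(t)=\eps\in(0,\eps_0)$ for some $t$. Let
$x_j=(x_j',z_j)$ be a maximizing sequence for $F[tU]$, and set
\[
W_j(x)=\frac t{z_j}\,U(x_j'+z_jx',z_jz).
\]
These functions are $1$-Lipschitz, and by \eqref{eq:bdry},
$W_j(e_3)=tu(x_j)\ge\eps/(2C)$ for large $j$. They are thus positive and
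harmonic in a fixed ball centered at $e_3$, where a subsequence converges
smoothly to a harmonic function $W$ with $0\le W/z\le t_0k$. The quantity
$F$ is invariant under this rescaling, so $F[W]\le\eps$, with equality at
$e_3$. This contradicts Step~1.

Therefore $m(t_0)=0$, that is, $t_0z|\nabla u|^2\le B(t_0u)\d_zu$ in $D$.
We let $\delta\to0$, and then $t_0\to1$.
\end{proof}

\section{Comparison with the spheroid}\label{sec:comp}

\subsection{An identity for the axial strain}

The next lemma expresses $\d_z^4H$, on the equatorial plane, through the
defect in \eqref{eq:grad}.

\begin{lemma}\label{lem:id}
Let $\Omega$ be an inclusion satisfying \eqref{eq:hyp}, and
$x_0\in\Omega\cap\{z=0\}$. Then
\begin{equation}\label{eq:id}
\d_z^4H(x_0)=\frac32\Psi(k)+\frac3{4\pi}\int_D
\frac{z^3\,\Psi''(u)}{|x-x_0|^5}
\bigl(\beta(u)\d_zu-z|\nabla u|^2\bigr)dx .
\end{equation}
\end{lemma}

\begin{proof}
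We may assume $x_0=0$, and we write $r=|x|$. We have
$\Delta\d_z^4H=-\d_z^3U$. The right hand side vanishes near the origin
and is $O(r^{-5})$ at infinity, while $\d_z^4H=O(r^{-3})$. Hence
$4\pi\d_z^4H(0)=\langle\d_z^3U,r^{-1}\rangle$. The function $Y=z\d_zU-U$
is odd in $z$, vanishes near the origin, is $O(r^{-2})$ at infinity, and
satisfies $\d_zY=z\d_z^2U$. Integrating by parts,
\[
4\pi\d_z^4H(0)=\langle\d_z^2U,zr^{-3}\rangle
=\langle\d_zY,r^{-3}\rangle=3\int_{\R^3}\frac{zY}{r^5}\,dx .
\]
As $Y=z^2\d_zu$ for $z>0$, we obtain
\begin{equation}\label{eq:H4}
\d_z^4H(0)=\frac3{2\pi}\int_{\{z>0\}}\frac{z^3\d_zu}{r^5}\,dx .
\end{equation}

In $\{z>0\}$, $u$ is locally Lipschitz, with values in $[0,k)$. Test
\eqref{eq:u} with $\varphi\,(\Psi'(u)-\eta)_+$, where
$\varphi\in C_c^\infty(\{z>0\})$ and $\eta>0$. This function has compact
support in $D$, because $\Psi'(0)=0$. Letting $\eta\to0$, we find that
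$\DIV(z^2\nabla\Psi(u))=z^2\Psi''(u)|\nabla u|^2$ in the sense of
distributions in the whole half-space. By \eqref{eq:ode}, it follows that
\begin{equation}\label{eq:div}
\DIV\bigl(z^4\nabla\Psi(u)\bigr)
=2z^3\d_zu-z^3\Psi''(u)\bigl(\beta(u)\d_zu-z|\nabla u|^2\bigr).
\end{equation}
Since $\DIV(z^4\nabla r^{-5})=0$, the product of \eqref{eq:div} with
$r^{-5}$ is the divergence of
\[
J=z^4\bigl(r^{-5}\nabla\Psi(u)-\Psi(u)\nabla r^{-5}\bigr).
\]
This field is continuous in $\{z>0\}$ and vanishes near the origin. As
$z\nabla u$ is bounded, $J=O(z^3)$ as $z\to0$. At infinity $u\to k$ and
$z\nabla u\to0$ uniformly, so the flux of $J$ through large hemispheres
tends to
\[
5\Psi(k)\int_{{\mathbb S}^2\cap\{z>0\}}z^4\,dS=2\pi\Psi(k).
\]
The divergence theorem and \eqref{eq:H4} now give \eqref{eq:id}. The
integral in \eqref{eq:id} converges because its integrand is
non-negative, by Proposition~\ref{prop:grad}.
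\end{proof}

\subsection{A sharp inequality}

By Lemma~\ref{lem:spheroid}, the integral in \eqref{eq:id} vanishes for
$\Omega=E_A$. We now show that it vanishes for no other shape.

\begin{theorem}\label{thm:ineq}
Let $\Omega$ be an inclusion, not necessarily connected, which satisfies
\eqref{eq:hyp}. Let $E_A$ be the spheroid with the same constant $k$.
Then, for every $x_0\in\Omega\cap\{z=0\}$,
\begin{equation}\label{eq:ineq}
\d_z^4H(x_0)\ge\frac32\Psi(k)
=\frac{3A}4\int_0^\infty\frac{t\,dt}{(A+t)(1+t)^{5/2}} .
\end{equation}
Equality holds at one such point if and only if $\Omega$ is obtained from
$E_A$ by a dilation and a horizontal translation.
\end{theorem}

\begin{proof}
The inequality follows from Lemma~\ref{lem:id} and
Proposition~\ref{prop:grad}, since $\Psi''>0$. Assume that equality holds
at some point. Then $F[U]\equiv0$ in $D$, where $F$ is now defined with
$B=\beta$.

\smallbreak
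\noindent\emph{Step 1 (level surfaces):} As $u$ is not constant, there is
a point of $D$ where $\nabla u\neq0$. Near this point $\d_zu>0$, and
$z\nabla u=\frac12\beta(u)(\omega+e_3)$, so $s>-1$. We apply
Lemma~\ref{lem:point} with $\eps=0$. By \eqref{eq:ode} we have $Q=0$, so
\eqref{eq:lap} shows that $M$ is a multiple of $\Pi$. Since
$\nabla\omega=\Pi\nabla V/\rho$, formulas \eqref{eq:col} and
\eqref{eq:trace} give, for every vector $T$,
\begin{equation}\label{eq:domega}
z(\nabla\omega)T=-(T\cdot\omega)\,\Pi e_3
-\tfrac12(1+\beta')(1+s)\,\Pi T .
\end{equation}
Set $\zeta=(\omega_1,\omega_2)/(1+s)$. The level surface of $u$ through
our point is locally a graph $z=f(x')$, with $\nabla f=-\zeta$. Its
tangent vectors are $T=(a,-\zeta\cdot a)$, $a\in\R^2$, and they satisfy
$T\cdot\omega=\zeta\cdot a$. Let $\Lambda X=(X_1,X_2)-X_3\zeta$ for
$X\in\R^3$, so that $(1+s)\nabla\zeta=\Lambda\nabla\omega$. From
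$\Lambda\omega=\zeta$ and $\Lambda e_3=-\zeta$, we get
\[
\Lambda\Pi e_3=-(1+s)\zeta,\qquad\Lambda\Pi T=a .
\]
Thus \eqref{eq:domega} becomes
$z(\nabla\zeta)T=(\zeta\cdot a)\zeta-\frac12(1+\beta')a$. In other words,
the derivative of $z\zeta$ along $T$ is $-\frac12(1+\beta')a$. As
$\nabla(f^2)=-2z\zeta$, we conclude from \eqref{eq:ode} that
\[
\nabla^2(f^2)=(1+\beta')I=-2\,\frac{1+\ell}{A+\ell}\,I,
\]
where the constant $\ell>0$ corresponds to our level of $u$ through
\eqref{eq:uE}. After a horizontal translation and a dilation, the graph
is therefore a piece of the surface \eqref{eq:confocal}.

\smallbreak
\noindent\emph{Step 2 (unique continuation):} Let $U_A=zu_A$ be the
function \eqref{eq:U} of $E_A$. On the above piece of surface, $u=u_A$.
Both gradients are non-zero and normal to it, and both functions satisfy
$z|\nabla u|^2=\beta(u)\d_zu$. Hence the gradients agree. The harmonic
functions $U$ and $U_A$ have the same Cauchy data on this piece, and so
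they coincide near it.

Consider the set of points of $\{z>0\}\setminus\overline{E_A}$ near which
$U=U_A$. It is open and non-empty. It is also relatively closed: at a
limit point $U=U_A>0$, so both functions are harmonic nearby. By
connectedness, $U=U_A$ in $\{z>0\}\setminus E_A$. By
Lemma~\ref{lem:sym}, $U$ is odd and monotone in $z$, so $U=0$ in $E_A$
and $U=U_A$ in $\R^3$. Taking Laplacians, we see that $\chi-\chi_{E_A}$
does not depend on $z$. It has compact support, so $\Omega=E_A$.
\end{proof}

\subsection{The matching problem}

We can now answer the question raised in the introduction.

\begin{theorem}\label{thm:main}
Let $\mu>0$, $3\lambda+2\mu>0$, and let $\sigma$ be any eigenstress of
the form \eqref{eq:sigma}. Let $E$ be a ball or a spheroid with axis
$e_3$, and let $G$ be the constant displacement gradient which $\sigma$
produces in $E$. Let $\Omega$ be a connected inclusion such that the
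solution of \eqref{eq:lame} satisfies
\[
\DIV\bv=\tr G,\qquad\curl\bv=0\qquad\text{in }\Omega .
\]
Then $\Omega$ has a horizontal plane of symmetry, which it meets. At
every point of $\Omega$ in this plane,
\begin{equation}\label{eq:strain}
(\sigma_3-\sigma_1)\bigl(G_{33}-\d_z\bv_3\bigr)\ge0,
\end{equation}
and equality at one such point implies that $\Omega=y+rE$ for some
$y\in\R^3$ and $r>0$.

In particular, if $\nabla\bv=G$ in $\Omega$, then $\Omega$ is a
homothetic copy of $E$.
\end{theorem}

\begin{proof}
The matrix $G$ is unchanged when $E$ is translated or dilated, so we may
take $E=E_A$, with $k$ as in \eqref{eq:uE}. The first two formulas of
Lemma~\ref{lem:kelvin}, applied to $\Omega$ and to $E_A$, show that $G$
is symmetric and that $\nabla\d_zN=ke_3$ in $\Omega$. As $\Omega$ is
connected, \eqref{eq:hyp} holds after a vertical translation, and
Lemma~\ref{lem:sym} applies. At the center of $E_A$, the potential $H$ of
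$E_A$ satisfies $\d_z^4H=\frac32\Psi(k)$. The third formula of
Lemma~\ref{lem:kelvin} thus gives, in $\Omega$,
\[
\mu\bigl(G_{33}-\d_z\bv_3\bigr)
=\alpha(\sigma_3-\sigma_1)\Bigl(\d_z^4H-\frac32\Psi(k)\Bigr).
\]
All the assertions now follow from Theorem~\ref{thm:ineq}.
\end{proof}

\begin{remark}
For the ball, $k=\frac13$ and $\beta(u)=1-3u$. Theorem~\ref{thm:ineq}
then says that $\d_zN=z/3$ in $\Omega$ implies $\d_z^4H\ge\frac15$ on the
equatorial section, with equality only for balls. A ball is coaxial with
every eigenstress that has a double eigenvalue, so in this case
Theorem~\ref{thm:main} involves no alignment condition.
\end{remark}

\begin{remark}
An ellipsoid with principal axis $e_3$ and two different horizontal
semi-axes has a uniform strain, and \eqref{eq:strain} is strict for it.
Uniformity alone therefore does not force equality in \eqref{eq:strain}.
This is why the argument does not yield the full strong conjecture.
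\end{remark}

\end{document}
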